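\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cn}{\operatorname{cn}}

\begin{document}

\title[Covering numbers in type $E$]{Products of root elements and the covering numbers of the groups of type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every element of an adjoint simple algebraic group of type $E_6$, $E_7$ or $E_8$, over an algebraically closed field of good characteristic, is a product of six root elements, and that the sixth power of every nontrivial conjugacy class is the whole group. For $E_6$ and $E_7$ six is optimal, so these groups have covering number exactly $6$. The covering number of $E_8$ is $5$ or $6$.
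\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The covering number $\cn(G)$ of a simple group $G$ is the least $n$ such that $D^n=G$ for every nontrivial conjugacy class $D$. Its systematic study goes back to \cite{AH}. Exact values are scarce; the basic example is Lev's theorem \cite{Le} that $\cn(\mathrm{PSL}_n)=n$. There the extreme class is that of transvections, and the length of a matrix as a product of transvections had been found by Dieudonn\'e \cite{Di}.

For the exceptional algebraic groups both questions have remained open: the covering number, and the number of root elements needed to express an arbitrary element. Following work of Gordeev \cite{Go}, Gordeev and Saxl \cite{GS} bounded the covering number of a simple algebraic group by four times its rank. Liebeck and Simion \cite{LSi} gave bounds in terms of the dimension of the class. Burness, Gerhardt and Guralnick \cite{BGG} showed that an exceptional group is topologically generated by five conjugates of any noncentral element, from which one obtains $\cn(G)\le 10$. For the adjoint group of type $E_6$, Pevzner \cite{Pe} proved that eight root elements suffice. We know of no better general bounds in type $E$.

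In this article we show that, for the adjoint groups in good characteristic,
\[
\cn(E_6)=\cn(E_7)=6,\qquad 5\le \cn(E_8)\le 6,
\]
and that the same statements hold for the width with respect to root elements. In section \ref{roots} we give a criterion under which a product of root elements can absorb one more root element without getting longer (Theorem \ref{thm:absorb}). In section \ref{large} we treat all elements with small centralizer at once, by showing that the products of five root elements are dense in certain subvarieties of codimension at most three (Propositions \ref{pro:five}, \ref{pro:large}). Section \ref{unip} deals with unipotent elements. In section \ref{six} the remaining elements are reduced to special linear groups. This proves that six root elements suffice (Theorem \ref{thm:six}) and gives the covering numbers (Theorem \ref{thm:cn}). Elements which need six factors are exhibited in section \ref{examples}, and Theorem \ref{thm:absorb} is proved in section \ref{app}.

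The usual way to cover an algebraic group is to multiply two dense subsets. Since it takes five root elements to fill a dense subset, that method cannot do better than ten. We do borrow from \cite{BGG} the technique of counting tuples which lie in a common parabolic subgroup.

We have not been able to decide between $5$ and $6$ for $E_8$, and we do not treat bad characteristic.

\section{Root elements}\label{roots}

Let $G$ be the simply connected group of type $E_r$, $r=6,7,8$, over an algebraically closed field $k$ of good characteristic. Thus $\operatorname{char}k\ne2,3$, and $\operatorname{char}k\ne5$ if $r=8$. The Coxeter number is $h=12,18,30$. We fix a maximal torus $T$ and a Borel subgroup $B\supset T$, and number the simple roots as in Bourbaki. The root subgroups are $X_\alpha=\{x_\alpha(t)\}$.

The conjugates of $x_\alpha(1)$ are the \emph{root elements}. They form a class $C=C^{-1}$ of dimension $2h-2$. Since $C\cup\{1\}\subseteq C^2$, a product of at most $n$ root elements lies in $C^n$ whenever $n\ge2$. In $\SL_n$ the root elements are the transvections.

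\begin{thm}\cite{Di}\label{thm:dieu}
Let $a\in\SL_n(k)$ and $\rho=\rk(a-1)$. Then $a$ is a product of $\rho$ transvections, unless it acts on $\operatorname{Im}(a-1)$ as a scalar different from $1$, in which case it is a product of $\rho+1$. In particular a nonscalar element is a product of at most $n$ transvections.
\end{thm}

\begin{lm}\label{lm:merge}
Let $A\cong\SL_m$ be a subsystem subgroup of $G$, where $m=2$ and $r\ge7$, or $m=3$ and $r=8$. If $a\in A$ and $\beta$ is a root orthogonal to $A$, then $a$ and $a\,x_\beta(1)$ lie in $C^{m+1}$.
\end{lm}

\begin{proof}
For $a$ this is Theorem \ref{thm:dieu}. The subsystems $A_{m-1}+A_1$ are all conjugate, so $A$ and $X_\beta$ lie in a subgroup $\SL_{m+2}$. There $a\,x_\beta(1)-1$ has rank at most $m+1$, and its image contains a nonzero vector fixed by $a\,x_\beta(1)$. Apply Theorem \ref{thm:dieu} again.
\end{proof}

For a root $\theta$ put $A_\theta=\langle X_\theta,X_{-\theta}\rangle\cong\SL_2$, and let $G_\theta$ be its centralizer. Let $U_\theta$ be the group generated by the $X_\alpha$ with $\langle\alpha,\theta^\vee\rangle>0$. This is a Heisenberg group with centre $X_\theta$, and $V=U_\theta/X_\theta$ is a symplectic minuscule $G_\theta$-module of dimension $2h-4$. A root element $x\in G_\theta$ satisfies $(x-1)^2=0$ on $V$, and we write $d$ for the rank of $x-1$. For $r=6,7,8$ respectively,
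\[
G_\theta=\SL_6,\ \Spin_{12},\ E_7,\qquad \dim V=20,\ 32,\ 56,\qquad d=6,\ 8,\ 12.
\]

The following result will be proved in section \ref{app}.

\begin{thm}\label{thm:absorb}
Let $x_1,\dots,x_n$ be root elements of $G_\theta$, let $\ell=x_1\cdots x_n$, and let $W=\sum_i(x_i-1)V$. Suppose that
\begin{equation}\label{ineq}
nd+\rk_V(\ell-1)>2\dim W.
\end{equation}
Then every element of $\ell X_\theta$ has the form $\tilde x_1\cdots\tilde x_n$, with $\tilde x_i$ conjugate to $x_i$ under $U_\theta$.
\end{thm}

Let $s$ be the semisimple part of $\ell$, and assume that $s\in T$. Then $\theta$ is a root of $Z_G(s)$. Let $h'$ be the Coxeter number of the component containing it. The fixed space $V^s$ is the analogue of $V$ for that component, so it has dimension $2h'-4$. Hence
\begin{equation}\label{rank}
\rk_V(\ell-1)\ \ge\ \rk_V(s-1)=2(h-h').
\end{equation}
As $6d=2h+12$ and $\dim W\le 2h-4$, we obtain:

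\begin{cor}\label{cor:absorb}
If $\ell$ is a product of at most six root elements of $G_\theta$, and $h'\le9$, then $\ell X_\theta\subseteq C^6$.
\end{cor}

\section{Large conjugacy classes}\label{large}

\begin{df}
For $g\in G$ let $b(g)=\frac12(\dim Z_G(g)-r)$.
\end{df}

This is the dimension of the variety of Borel subgroups containing $g$ \cite{St2}. So the parabolic subgroups of any given type which contain $g$ form a variety of dimension at most $b(g)$.

A subgroup of a reductive group is \emph{irreducible} if it lies in no proper parabolic subgroup.

\begin{lm}\label{lm:smooth}
Let $L$ be $G$ or a Levi subgroup whose derived group $L'$ is simple of type $D$ or $E$. Suppose that $y_1,\dots,y_n$ generate an irreducible subgroup $H$ of $L$, and let $D_i$ be the $L'$-class of $y_i$. Then $H$ fixes no nonzero vector of $\mathfrak l'=\operatorname{Lie}L'$, and the product map $D_1\times\dots\times D_n\to L'y_1\cdots y_n$ is smooth at $(y_1,\dots,y_n)$.
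\end{lm}

\begin{proof}
The characteristic is very good for $L'$. So the centralizer of a nonzero semisimple or nilpotent element of $\mathfrak l'$ lies in a proper parabolic subgroup (\cite{St1}, \cite[5.9]{Ja}). By the Jordan decomposition $H$ has no invariants in $\mathfrak l'$. As $\mathfrak l'$ is self-dual, $\sum_i(1-y_i)\mathfrak l'=\mathfrak l'$. The image of the differential contains $\sum_i y_1\cdots y_{i-1}(1-y_i)\mathfrak l'$, which is the same space.
\end{proof}

For a parabolic subgroup $P$ with Levi subgroup $L$, let $h_P$ be the largest Coxeter number of a simple factor of $L$, with $h_B=1$.

\begin{lm}\label{lm:codim}
The image in $L$ of an element of $C\cap P$ is a root element or $1$, and $C\cap P$ has codimension $h-h_P$ in $C$. If $L'$ is simple, the only component of this codimension is the closure of the set $C_P$ of $P$-conjugates of root elements of $L'$.
\end{lm}

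\begin{proof}
We may take $P\supseteq B$. The conjugates of the root subgroups form a flag variety of $G$, whose Bruhat cells are the $B$-orbits of the $X_\alpha$. The cell of $\alpha$ has dimension $h-1-\operatorname{ht}\alpha$ if $\alpha>0$, and $h-2+\operatorname{ht}(-\alpha)$ if $\alpha<0$. The root elements belonging to this cell lie in $P$ exactly when $\alpha$ is a root of $P$. The largest such cell has dimension $h+h_P-3$, and it is unique if $L'$ is simple. The assertions follow.
\end{proof}

The values for the maximal parabolic subgroups $P_1,\dots,P_r$ are given in Table \ref{t1}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
 & $h-h_{P_i}$ & $\dim G/P_i$\\ \hline
$E_6$ & $4,6,7,9,7,4$ & $16,21,25,29,25,16$\\
$E_7$ & $8,11,12,14,13,10,6$ & $33,42,47,53,50,42,27$\\
$E_8$ & $18,22,23,25,25,22,18,12$ & $78,92,98,106,104,97,83,57$
\end{tabular}
\medskip
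\caption{Root elements in maximal parabolic subgroups}\label{t1}
\end{table}

\begin{pro}\label{pro:five}
Let $Y\subseteq G$ be closed and irreducible. Suppose that $\operatorname{codim}Y\le1$, or that $\operatorname{codim}Y\le3$ and $1\in Y$. Then $C^5$ contains a dense open subset of $Y$.
\end{pro}

\begin{proof}
Let $f:C^{\times5}\to G$ be the product map, and let $R$ be the closed set of tuples which lie in a proper parabolic subgroup. Those in a conjugate of $P_i$ have codimension at least $5(h-h_{P_i})-\dim G/P_i$. By Table \ref{t1} this number is $3$ if $r\in\{7,8\}$ and $i=r$, and is at least $4$ otherwise. By Lemma \ref{lm:smooth}, $f$ is smooth outside $R$. In particular $f$ is dominant.

A component of $R$ of codimension $3$ can only be the closure $R_0$ of $G\cdot C_P^{\times5}$, where $P=P_r$ and $L'$ has type $E_{r-1}$. We claim that $\dim f(R_0)\ge\dim G-1$. By dominance for $L'$, a general $\ell\in T\cap L'$ is a product of five root elements of $L'$. If $r=7$, these $\ell$ are regular in $G$, and their conjugates sweep out a hypersurface. If $r=8$, then $L'=G_\theta$, and (\ref{ineq}) holds because $60+56>112$. So $\ell\,x_\theta(1)\in f(R_0)$. These elements are regular, and again their conjugates sweep out a hypersurface.

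Next, $f^{-1}(Y)$ is not empty. This is clear if $1\in Y$. If $Y$ is a hypersurface, it is the zero set of a function $F$, because $k[G]$ is factorial. If $F\circ f$ had no zero, it would pull back to a unit on $G^{\times5}$, and so be constant. This contradicts dominance.

Since $G$ is smooth, a component of $f^{-1}(Y)$ has codimension at most $\operatorname{codim}Y$. If it were contained in $R$, we would have $\operatorname{codim}Y=3$ and the component would be $R_0$, contrary to the claim. So $f$ is smooth, hence open, near some point of $f^{-1}(Y)$.
\end{proof}

\begin{pro}\label{pro:large}
If $b(g)\le5,\ 9,\ 17$ for $r=6,7,8$ respectively, then $g\in C^6$.
\end{pro}

\begin{proof}
By Lemma \ref{lm:codim}, the elements of $C$ which lie together with $g$ in a conjugate of $P$ have codimension at least $h-h_P-b(g)$. So we may choose $z\in C$ such that every parabolic subgroup $P$ containing $g$ and $z$ has $h-h_P\le b(g)$. Take a minimal such $P$, with Levi subgroup $L\supset T$. Then either $L=G$, or $(G,L')$ is one of
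\[
(E_6,D_5),\quad (E_7,E_6),\quad (E_7,D_6),\quad (E_8,E_7).
\]
The images of $g$ and $z$ generate an irreducible subgroup of $L$. Let $L'\tau$, with $\tau\in T$, be the coset containing the image of $g$.

Let $Y$ be the closure of $C\cdot g^G$. It is irreducible and stable under conjugation. Whenever it contains an element of $P$, it contains the image of that element in $L$, which is a limit of conjugates. So Lemma \ref{lm:smooth} gives $Y\supseteq L'\tau$.

If no root is identically $1$ on $(T\cap L')\tau$, then the general element of this coset is regular, and $\operatorname{codim}Y\le1$. Otherwise some root $\theta$ is orthogonal to $L'$ and satisfies $\theta(\tau)=1$. Then $L'=G_\theta$ and $\tau\in L'$. So $1\in Y$, and the general element of $T\cap L'$ has centralizer of dimension $r+2$, whence $\operatorname{codim}Y\le3$. In either case $C\cdot g^G$ meets $C^5$, by Proposition \ref{pro:five}.
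\end{proof}

\section{Unipotent classes}\label{unip}

We use the Bala--Carter classification, and the class dimensions and weighted Dynkin diagrams tabulated in \cite{LS}. They are the same in all good characteristics. A regular unipotent element of a Levi subgroup of semisimple rank $n$ is a product of $n$ root elements, one for each simple root.

For other classes we use the grading defined by the weighted diagram. Let $U_j$ be generated by the root subgroups of degree at least $j$, and let $L$ be the Levi subgroup of degree $0$. Then $L$ has a dense orbit on $U_2/U_3\cong\mathfrak g(2)$, and the preimage of this orbit in $U_2$ lies in the given class. (This is \cite[5.9]{Ja}, transferred by a Springer isomorphism.) So if a general element of $\mathfrak g(2)$ is a sum of $n$ vectors, each $L$-conjugate to a root vector, then the class consists of products of $n$ root elements.

In Table \ref{t2}, the summands of $\mathfrak g(2)$ are tensor products of natural modules, and their decomposable tensors are $L$-conjugate to root vectors. A general element of $k^2\otimes k^m\otimes k^m$ is a sum of $m$ decomposable tensors, since a general pencil of square matrices can be diagonalized. By projection the same holds for $k^2\otimes k^{m'}\otimes k^m$ with $m'\le m$. This gives the last column.

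\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|c}
class & diagram & $\mathfrak g(2)$ & $n$\\ \hline
$D_4(a_1)$ & $2022$ & $k^2\oplus k^2\oplus k^2$ & $3$\\
$D_5(a_1)$ & $22022$ & $k\oplus k^2\oplus k^2\oplus k^2$ & $4$\\
$D_6(a_2)$ & $202022$ & $k^2\oplus(k^2\otimes k^2)\oplus k^2\oplus k^2$ & $5$\\
$E_6(a_3)$ & $200202$ & $k^2\oplus(k^2\otimes k^2\otimes k^2)\oplus k^2$ & $4$\\
$A_4+A_2+A_1$ in $E_8$ & $00100100$ & $k\oplus(k^2\otimes k^3\otimes k^4)$ & $5$\\
$A_4+A_3$ in $E_8$ & $00010010$ & $(k^3\otimes k^3)\oplus(k^2\otimes k^2\otimes k^3)$ & $6$
\end{tabular}
\medskip
\caption{Short factorizations of unipotent elements}\label{t2}
\end{table}

\begin{pro}\label{pro:unip}
Every unipotent element of $G$ lies in $C^6$.
\end{pro}

\begin{proof}
By Proposition \ref{pro:large} it suffices to consider classes of dimension at most $60$, $106$, $204$ for $r=6,7,8$. In their Bala--Carter labels, each simple component is regular or is one of the first four entries of Table \ref{t2}. This settles the labels of rank at most $6$. The remaining labels occur in $E_8$, and are $A_4+A_2+A_1$, $A_4+A_3$, $D_5(a_1)+A_2$ and $E_6(a_3)+A_1$. Table \ref{t2} writes them with $5$, $6$, $4+2$ and $4+1$ factors.
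\end{proof}

\section{Products of six root elements}\label{six}

\begin{thm}\label{thm:six}
$G=Z(G)\,C^6$. In other words, every element of the adjoint group $G/Z(G)$ is a product of six root elements.
\end{thm}

Throughout the proof, $g=su$ is the Jordan decomposition, with $s\in T$. By Proposition \ref{pro:unip} we may assume that $s\notin Z(G)$. The group $M=Z_G(s)$ is connected and reductive, and we freely replace $u$ by an $M$-conjugate.

The number $b(g)$ is the sum of the corresponding numbers for the components of $u$ in the simple factors of $M$. In a classical factor the component is described by a partition $\lambda$, with dual partition $\mu$. Its centralizer has dimension $\sum\mu_i^2-1$ in type $A$, and $\frac12(\sum\mu_i^2-\#\{i\mid\lambda_i\text{ odd}\})$ in type $D$.

\begin{df}
Let $j=1$ or $2$. We say that $g$ is \emph{$A_j$-split} if there is a subsystem subgroup $A\subseteq M$ of type $A_j$ such that $u=u'x$, where $u'\in M$ is unipotent and centralizes $A$, and $x\in A$ is a root element or $1$.
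\end{df}

In that case $a=su'$ centralizes $A$, and $g=ax$ with $x\in X_\theta$ for some root $\theta$ of $A$. The element $g$ is split whenever the partition in some classical factor contains one of the following subpartitions.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
 & type $A$ & type $D$\\ \hline
$A_1$-split & $(1^2)$, $(2)$ & $(1^4)$, $(2^2)$, $(3,1)$\\
$A_2$-split & $(1^3)$, $(2,1)$ & $(1^6)$, $(2^2,1^2)$
\end{tabular}
\end{center}

\noindent For type $D$, use $\Spin_4=\SL_2\times\SL_2$ and $\SL_3\subset\Spin_6$.

\subsection{Proof of Theorem \ref{thm:six} in the case $E_6$}
$ $

By Proposition \ref{pro:large} we may assume that $b(g)\ge6$. The factors of $M$ have type $A_1,\dots,A_5$, $D_4$ or $D_5$. If $g$ is not $A_1$-split, the only possible nonregular components are
\begin{gather*}
(3,1),\ (4,1),\ (5,1),\ (3^2)\quad\text{in type }A,\\
(5,3),\ (5,1^3),\ (4^2),\ (7,3),\ (7,1^3),\ (5^2),\ (4^2,1^2)\quad\text{in type }D.
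\end{gather*}
Each contributes to $b(g)$ less than the rank of its factor, so $b(g)\le5$.

Hence $g=ax$ with $a\in G_\theta=\SL_6$ and $x\in X_\theta$. If $a$ is not scalar, then $g\in C^6$ by Theorem \ref{thm:dieu} and Corollary \ref{cor:absorb}, since $h'\le8$. The centre of $G_\theta$ is generated by $Z(G)$ and $\theta^\vee(-1)$. So if $a$ is scalar, then $g\in Z(G)A_\theta\subseteq Z(G)C^3$. \qed

\subsection{Proof of Theorem \ref{thm:six} in the case $E_7$}
$ $

Here $Z(G)=\{\pm1\}$. For later use in $E_8$ we prove slightly more.

\begin{pro}\label{pro:e7}
Let $G=E_7$ and $s\ne\pm1$. Then $g\in C^6$, except possibly when $M$ has root system $D_6$ and $b(g)\le15$. In that case $g$ or $-g$ lies in $C^6$.
\end{pro}

We may assume that $b(g)\ge10$. The centralizer of a subsystem subgroup $A$ of type $A_2$ is $\SL_6$.

\medskip
\noindent{\em Split elements.}

Suppose that $g=ax$ is $A_2$-split. If $a$ is scalar, then $M$ has type $A_5+A_2$ and $u$ is trivial in the factor $A_5$. We then choose $A$ inside that factor, with $x=1$, and the new $a$ is not scalar. If $M$ has type $E_6$ and $u'=1$, we choose $A$ to centralize $u$, again with $x=1$.

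So we may assume that $a$ is a product of six root elements of $\SL_6\subset G_\theta$. If $x=1$ we are done. Otherwise we apply Theorem \ref{thm:absorb}. Two weight vectors of $V$ come from roots of $A$, and they are fixed by $\SL_6$. As $W$ is orthogonal to them, $\dim W\le30$, and (\ref{ineq}) holds once $\rk_V(a-1)>12$. For $h'\le11$ this follows from (\ref{rank}). The only other case is $M$ of type $E_6$, with $h'=12$. There $u'\ne1$ acts nontrivially on $V^s$, so the inequality in (\ref{rank}) is strict. Hence $g\in C^6$.

\medskip
\noindent{\em The remaining elements.}

Suppose that $g$ is not $A_2$-split. Table \ref{t3} gives the largest possible contribution to $b(g)$ from each of the smaller factors.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccccccc}
factor & $A_1$ & $A_2$ & $A_3$ & $A_4$ & $A_5$ & $A_6$ & $D_4$ & $D_5$\\ \hline
$\lambda$ & $(1^2)$ & $(3)$ & $(2^2)$ & $(3,1^2)$ & $(2^3)$ & $(3,2^2)$ & $(2^4)$ & $(3^2,1^4)$\\
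$b$ & $1$ & $0$ & $2$ & $3$ & $6$ & $6$ & $6$ & $7$
\end{tabular}
\medskip
\caption{Partitions which give no $A_2$-splitting}\label{t3}
\end{table}

The first four contribute at most their rank. The last four contribute at most their rank plus two, and at most one of them occurs. So if $M$ has only these factors, then $b(g)\le9$. The following possibilities are left.

(i) $M$ has type $A_7$, and $u$ has partition $(2^4)$.

(ii) $M$ has type $E_6$, and $u$ is in the class $A_3$. Indeed, the other classes of dimension at most $52$ in $E_6$ are $1$, $A_1$, $2A_1$, $3A_1$, $A_2$, $A_2+A_1$, $2A_2$ and $A_2+2A_1$. The subgroup $3A_2$ shows that these are split.

(iii) $M$ has type $D_6$ or $D_6+A_1$, and the component $u_2$ of $u$ in $D_6$ has partition $(2^6)$, $(3,2^4,1)$ or $(3^3,1^3)$. These contribute $15$, $12$ and $9$ to $b(g)$.

\medskip
\noindent{\em Cases (i) and (ii).}

In (i), write the roots of $M$ as $e_i-e_j$, and $u=x_{12}x_{34}x_{56}x_{78}$. Take $A$ on the indices $1,2,4$, and put
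\[
\theta=e_1-e_2,\qquad \delta=e_3-e_4,\qquad a=s\,x_{56}x_{78}.
\]
In (ii), let $\beta_1,\dots,\beta_6$ be the simple roots of $M$, and $u=x_{\beta_1}(1)x_{\beta_3}(1)x_{\beta_4}(1)$. Let $\theta$ be the highest root of $M$, let $A$ be generated by $A_\theta$ and $A_{\beta_2}$, and put
\[
\delta=\beta_4,\qquad a=s\,x_{\beta_1}(1)x_{\beta_3}(1).
\]

In both cases $a\in\SL_6=Z_G(A)$, and $\delta$ is orthogonal to $\theta$ but not to $A$. So $X_\delta$ lies in the abelian unipotent radical $N\cong\Lambda^2k^6$ of a parabolic subgroup of $G_\theta$ whose Levi subgroup contains $\SL_6$. We have $g\in aNX_\theta$ in (i), and $g\in aN$ in (ii).

The element $s$ has two eigenvalues on $k^6$, with multiplicities $(1,5)$ in (i) and $(3,3)$ in (ii). Its fixed space on $N$ has dimension $5$ or $9$ respectively. So the eigenvalues are $t,t^{-1}$, with $t\ne\pm1$. The Jordan blocks of $a$ for these eigenvalues are $(1),(2^2,1)$ in (i), and $(3),(1^3)$ in (ii). Consequently the alternating forms fixed by $a$ are the forms $\xi=f_0\wedge f$ with $f\in F$, where $kf_0$ and $F$ are the eigenspaces of $a$ on the dual space, and $\dim F=3$.

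Choose $v\in k^6$, not an eigenvector of $a$, with $f_0(v)\ne0$, and put $w=(a-1)^{-1}v$. The functionals $\varphi$ with $\varphi(v)=0$ and $\varphi(w)=1$ span a space of dimension $5$, so one of them lies outside $kf_0+F$. Let $x_1=1+v\otimes\varphi$. For $\xi\ne0$ as above, $\xi(v,\cdot)$ is a nonzero element of $kf_0+F$. It is therefore not proportional to $\varphi$, and $x_1$ does not fix $\xi$.

The element $x_1^{-1}a$ fixes $w$. It differs from $a$ by a matrix of rank one, so its eigenspaces have dimension at most $4$. By Theorem \ref{thm:dieu} it is a product of five transvections. Thus $a=x_1\cdots x_6$, and no nonzero functional on $N$ is fixed by all the $x_i$. Hence
\[
\sum_i x_1\cdots x_{i-1}(1-x_i)N=\sum_i(1-x_i)N=N.
\]
This says that every element of $aN$ is a product of $N$-conjugates of $x_1,\dots,x_6$. Case (ii) follows. So does case (i), by Corollary \ref{cor:absorb} with $h'=8$.

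\medskip
\noindent{\em Case (iii).}

Let the factor $D_6$ be $G_\theta$. Then $s=\pm\theta^\vee(t)$, and $u=u_1u_2$ with $u_1\in X_\theta$. The element $u_2$ is regular in a Levi subgroup of type $3A_1$, $4A_1$ or $A_2+2A_1$. If $s=\theta^\vee(t)$, then $su_1\in A_\theta$, and Lemma \ref{lm:merge} gives $g\in C^3C^3$. If $s=-\theta^\vee(t)$ with $t\ne-1$, then $M$ has root system $D_6$, $b(g)\le15$, and $-g\in C^6$ by the same argument.

Finally, $s=-\theta^\vee(-1)$ generates the kernel of $\Spin_{12}\to\mathrm{SO}_{12}$, so it is the element $-1$ of every subgroup $\Spin_6=\SL_4$. We can write $u_2=u_0x'x''$, where $x',x''$ are root elements of $G_\theta$, and $u_0\in\Spin_6$ has partition $(2^2,1^2)$, $(3,1^3)$ or $(3^2)$. Since $su_0$ is not scalar in $\SL_4$, the element $su_2$ is a product of six root elements of $G_\theta$. Corollary \ref{cor:absorb}, with $h'=2$, gives $g\in C^6$. \qed

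\subsection{Proof of Theorem \ref{thm:six} in the case $E_8$}
$ $

We may assume that $b(g)\ge18$, that is, $\dim Z_G(g)\ge44$.

\medskip
\noindent{\em $M$ has a factor $E_6$.}

Then $g=au_2$, where $u_2\in E_6$ is unipotent and $a$ lies in the centralizer $\SL_3$ of $E_6$. The element $u_2$ contributes at least $15$ to $b(g)$, so its class in $E_6$ has dimension at most $42$. It is one of $1$, $A_1$, $2A_1$, $3A_1$, $A_2$, all of rank at most $3$. Lemma \ref{lm:merge} gives $g\in C^4C^2$.

\medskip
\noindent{\em $M$ has a factor $E_7$.}

Then $g=au_2$ with $a\in A_\theta$ and $u_2\in G_\theta$ unipotent. The class of $u_2$ in $E_7$ has dimension at most $92$. So $u_2$ is regular in a Levi subgroup which has semisimple rank at most $4$, or has type $A_2+3A_1$ or $2A_2+A_1$. If the rank is at most $4$, Lemma \ref{lm:merge} gives $g\in C^3C^3$.

In the other two cases write $u_2=u'x_\beta(1)$, where $\beta$ is the root of a component $A_1$. By Lemma \ref{lm:merge}, applied in $G_\beta$, the element $\ell=au'$ is a product of six root elements of $G_\beta$. We apply Theorem \ref{thm:absorb} to the root $\beta$.

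Here $\rk_V(s-1)=24$, and $V^s$ is a half-spin module for $G_\theta\cap G_\beta=\Spin_{12}$. The closure of the class of $u'$ in this group contains the class $A_2+A_1$. Writing $J_m$ for a Jordan block of size $m$, that class acts on $V^s$ as two copies of
\[
(J_3\oplus J_1)\otimes(J_2\oplus J_1\oplus J_1),
\]
which has $14$ Jordan blocks in all. Therefore $\rk_V(\ell-1)\ge24+18$. As $72+42>112$, we get $g\in C^6$.

\medskip
\noindent{\em All factors of $M$ are classical.}

We claim that $g$ centralizes a conjugate of $A_\theta$. If not, every partition of type $A$ has at most one part $1$, and every partition of type $D$ has no part $2$ and at most three parts $1$.

In a factor $A_m$ we then have $\mu_1\le\lceil(m+1)/2\rceil$, so the centralizer has dimension at most $m(m+2)/2\le5m$. In a factor $D_m$, suppose that there are $c\le3$ parts equal to $1$ and $q$ other parts. Then $3q+c\le2m$, and
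\[
\sum\mu_i^2\le(q+c)^2+q(2m-q-c)=2mq+qc+c^2 .
\]
So the centralizer has dimension at most $12,17,27,34,43$ for $m=4,\dots,8$. This is at most $5m$ unless $m=8$. Adding over the factors and the central torus gives $\dim Z_G(g)\le43$, a contradiction.

Thus we may assume that $g\in G_\theta=E_7$, and $s$ is not central there. By Proposition \ref{pro:e7}, $g\in C^6$ unless the roots of $M$ orthogonal to $\theta$ form a system $D_6$ which contributes at most $15$ to $b(g)$.

Suppose that this happens, and consider the component of $M$ containing $D_6$. It is not $D_8$, in which the roots orthogonal to $\theta$ would form $D_6+A_1$. It is not $D_7$, because then $\theta$ would lie in another component, and no root of $E_8$ is orthogonal to $D_7$. So it is $D_6$. The other components lie in the orthogonal system $2A_1$, which gives $b(g)\le17$. This contradiction completes the proof. \qed

\subsection{Conclusion: covering numbers}
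$ $

For the other classes we use a known bound on fixed point spaces (\cite[Theorem 3.1]{BGG}, which rests on \cite{LLS}). If $P$ is a maximal parabolic subgroup of $G$, and $y$ is neither central nor in $Z(G)C$, then
\begin{equation}\label{fix}
\dim(G/P)^y<\tfrac23\dim G/P .
\end{equation}

\begin{thm}\label{thm:cn}
Let $\bar G=G/Z(G)$. Then $D^6=\bar G$ for every nontrivial conjugacy class $D$. The covering number of $\bar G$, and its width with respect to root elements, are equal to $6$ for $E_6$ and $E_7$. For $E_8$ each of them is $5$ or $6$.
\end{thm}

\begin{proof}
For the class of root elements the first statement is Theorem \ref{thm:six}. Any other nontrivial class is the image of a class $y^G$ to which (\ref{fix}) applies. The codimension of $y^G\cap P$ in $y^G$ equals that of $(G/P)^y$ in $G/P$, so it exceeds $\frac13\dim G/P$. Hence a general triple of conjugates of $y$ lies in no conjugate of $P$. By Lemma \ref{lm:smooth}, $D^3$ contains a dense open set, and therefore $D^6=\bar G$.

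For $E_8$ we have $\dim C^4\le232<248$. The lower bounds for $E_6$ and $E_7$ are given by Proposition \ref{pro:lower} below.
\end{proof}

\section{Examples}\label{examples}

Let $r=6$ or $7$, and let $E$ be the minuscule module of dimension $27$ or $56$. The centre of the Levi subgroup of type $D_5$, respectively $E_6$, contains an element $g_t$ whose eigenvalues on $E$ are
\[
t^4,\ t,\ t^{-2}\quad(r=6),\qquad\qquad t^{\pm3},\ t^{\pm1}\quad(r=7).
\]
Its class has dimension at most $32$, respectively $54$.

\begin{pro}\label{pro:lower}
If $t^{12}\ne1$, then no element $g$ of $Z(G)g_t$ lies in $C^5$.
\end{pro}

\begin{proof}
The condition on $t$ ensures that $g$ has no eigenvalue $1$ on $E$. Suppose that $g=x_1\cdots x_5$ with $x_i\in C$. Take a minimal parabolic subgroup containing the $x_i$, and project to its Levi subgroup $L$. As $g$ is semisimple, it is conjugate to its image. So we may assume that $g$ is a product of at most five root elements of $L'$, which generate an irreducible subgroup of $L$.

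Suppose that $L=G$. By Lemma \ref{lm:smooth} there are no invariants on the self-dual module $\mathfrak g$. Scott's inequality \cite{Sc} then says that the ranks on $\mathfrak g$ of $g-1$ and the $x_i-1$ add up to at least $2\dim G$. But $5\cdot22+32<156$ and $5\cdot34+54<266$.

So $L\ne G$. Each root element lies in one simple factor of $L'$. A factor $A_m$ contains at least $m+1$ of them, as otherwise they fix a nonzero vector of its natural module. A factor $D_m$ contains at least $m$ of them, as otherwise they fix a nonzero isotropic vector. Therefore $L'$ is trivial or has type
\[
A_m\ (m\le4),\quad 2A_1,\quad A_2+A_1,\quad D_4,\quad D_5,\quad\text{or}\quad E_6\ (r=7).
\]
Each of these is conjugate to a subgroup of $D_5$ if $r=6$, and of $E_6$ if $r=7$. So $L'$ fixes a nonzero vector of $E$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:absorb}}\label{app}

The proof uses a block triangular bilinear form, of the shape of a Stokes or Seifert matrix. Its diagonal blocks are the forms which Wall \cite{Wa} attached to isometries. Its restriction to the space $K$ below is an instance of the quadratic form underlying the Maslov index (cf.\ \cite{Th}).

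Identify $U_\theta$ with $V\times k$, with multiplication
\[
(v,c)(v',c')=\bigl(v+v',\ c+c'+\tfrac12\omega(v,v')\bigr),
\]
where $\omega$ is the symplectic form and $G_\theta$ acts on the first factor. The group $U_\theta G_\theta$ acts on $U_\theta G_\theta/G_\theta\cong U_\theta$.

For $a_i\in V$ put $\tilde x_i=(a_i,0)\,x_i\,(a_i,0)^{-1}$. A direct calculation gives
\[
\tilde x_i\cdot(p,c)=\bigl(p+w_i,\ c+\tfrac12\omega(p,w_i)-\tfrac12\omega(b_i,w_i)\bigr),
\]
where $b_i=p-a_i$ and $w_i=(x_i-1)b_i$. Apply $\tilde x_n,\dots,\tilde x_1$ in turn to $(0,0)$. By choosing the $a_i$ successively we can prescribe the $b_i$ arbitrarily, and we obtain
\begin{equation}\label{prod}
\tilde x_1\cdots\tilde x_n=\bigl(\pi w,\ -\tfrac12S(w,w)\bigr)\,\ell .
\end{equation}
Here $w=(w_1,\dots,w_n)$ is an arbitrary element of $I=\bigoplus_i(x_i-1)V$, and
\[
\pi w=\sum_iw_i,\qquad S(w,w')=\sum_i\omega(b_i,w_i')+\sum_{i<j}\omega(w_i,w_j').
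\]

The orthogonal complement of $(x_i-1)V$ is $\ker(x_i-1)$. So the diagonal blocks of $S$ are well defined and nondegenerate, and $S$ is nondegenerate. Since $(x_i-1)^2=0$, these blocks are symmetric and each $(x_i-1)V$ is isotropic. It follows that
\[
S(w,w')-S(w',w)=\omega(\pi w,\pi w').
\]
In particular $S$ is symmetric on $K=\ker\pi$. By (\ref{prod}) it suffices to show that $S$ does not vanish on $K$, because a nonzero quadratic form over $k$ takes every value.

Let $K'=\{w\in I\mid S(w,K)=0\}$. Then $\dim K'=\dim W$ and $\dim K=nd-\dim W$. A vector $w$ lies in $K'$ exactly when there is $p\in V$ with $S(w,w')=\omega(p,\pi w')$ for all $w'$. Put $p_j=p-w_1-\dots-w_j$. The $j$-th component of this condition is
\[
w_j=(x_j-1)p_{j-1},\qquad\text{that is,}\qquad p_j=(2-x_j)p_{j-1}=x_j^{-1}p_{j-1}.
\]
Thus every $p$ occurs, and $\pi w=p-p_n=(1-\ell^{-1})p$. Hence $\dim\pi(K')=\rk_V(\ell-1)$.

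If $S$ vanished on $K$, we would have $K\subseteq K'$, and so
\[
\rk_V(\ell-1)=\dim K'-\dim K=2\dim W-nd .
\]
This contradicts (\ref{ineq}). \qed

\end{document}
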